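# An Osgood Condition for Uniqueness in Law of Degenerate Diffusions without Hypoellipticity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the martingale problem for
$$\partial_t+\frac12\sum_{i,j=1}^{d_0}a^{ij}(t,x,y)\,\partial_{x^i}\partial_{x^j}+\langle Bx,D_x\rangle+\langle b(t,x,y),D_y\rangle ,$$
where $B$ is nilpotent and $b$ is of class $C^r$ and Lipschitz in $y$. No rank or bracket condition is imposed. We prove well-posedness when $a$ is continuous and positive definite and its modulus of continuity in $y$ alone satisfies an Osgood-type condition. Counterexamples show that the modulus $h^{1/(1+r)}|\log h|^{\beta}$ guarantees uniqueness exactly when $\beta\le(2+r)/(2+2r)$.

**Mathematics Subject Classification:** 60H10, 35K65.

## 1. Introduction

We are concerned with equations of the form
$$
\begin{aligned}
dX_t&=\{BX_t+\iota\, b_0(t,X_t,Y_t)\}\,dt+\iota\,\sigma(t,X_t,Y_t)\,dW_t,\\
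dY_t&=b(t,X_t,Y_t)\,dt .
\end{aligned}\tag{1.1}
$$
Here $X\in\mathbb R^d$, $Y\in\mathbb R^m$, $W$ is a Brownian motion in $\mathbb R^{d_0}$, and $\iota$ includes $\mathbb R^{d_0}$ in $\mathbb R^d$ as the first coordinates. The matrix $B$ is nilpotent, and $a=\sigma\sigma^T$ is continuous and positive definite. We ask when the law is unique if nothing is assumed about the way the noise propagates.

For nondegenerate equations, continuity of $a$ suffices by the theorem of Stroock and Varadhan [13]. Brunick [2, Theorem 5.10] proved the same for (1.1) when $Y$ is absent and $B$ has subdiagonal blocks of full rank. He also treated a nonlinear drift whose Jacobian has full rank in the noisy variables [2, Theorem 5.14]. Priola [11] covered linear drifts satisfying the Kalman condition, and Menozzi [10] covered nonlinear chains. Chaudru de Raynal and Menozzi [3] found almost sharp Hölder exponents for the drift of such chains. Occupation and maximum estimates for kinetic equations with measurable covariance were recently obtained in [5, 9]. All these results rely on hypoellipticity.

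Without it, the closest published result that we know is that of Kulik and Scheutzow [8]. They prove uniqueness for nondegenerate delay equations whose diffusion coefficient is Hölder continuous of order greater than $1/2$. If $b$ is Lipschitz, then $Y$ is a Lipschitz functional of $X$. Their method therefore applies when $d=d_0$ and $\sigma$ has this regularity in all the space variables.

We let $b$ be any function of class $C^r$, $r\ge0$, that is Lipschitz in $y$, and we put $\alpha=1/(1+r)$. Theorem 5.4 states that (1.1) is well posed if the modulus of continuity of $a$ in $y$ is $h^\alpha L(h)$, where $L$ is nonincreasing and
$$\int_0^1\frac{dh}{h\,L(h)^{2/(1+\alpha)}}=\infty. \tag{1.2}$$
No modulus is required in $t$ or $x$. For $r=0$, (1.2) is Osgood's classical condition, and we prove that it is necessary. For every $r$, it is necessary up to an iterated logarithm (Theorem 6.2).

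The precise statements are in Sections 5 and 6, and two examples will indicate their scope. Consider first
$$dX=\sigma(t,X,Y)\,dW,\qquad dY=b(t,X,Y)\,dt$$
with an arbitrary Lipschitz function $b$. The law is unique if $a$ has modulus $h^{1/2}|\log h|^{3/4}$ in $y$, and the exponent $3/4$ cannot be increased.

As a second example, take a Langevin equation with an internal variable:
$$dV=\sigma(t,V,Q,Y)\,dW,\qquad dQ=V\,dt,\qquad dY=b(t,V,Q,Y)\,dt .$$
If $b\in C^2$, the law is unique when $a$ is merely continuous in $(t,v,q)$ and has modulus $h^{1/3}|\log h|^{2/3}$ in $y$. Again the logarithmic exponent is optimal.

Two limitations should be noted. We assume that $a$ is jointly continuous, whereas [2] allows measurability in time. Thus our theorem with $m=0$ contains [2, Theorem 5.10] only for jointly continuous $a$. Also, we do not close the iterated logarithmic gap when $r>0$.

The proof adds a noise of intensity $\nu$ to $Y$. Below the length $\nu^\alpha$, this noise dominates the Taylor remainder of $b$, and the equation lifts to a fixed nilpotent group, in the manner of Rothschild and Stein [12]. Using the lift, we bound the Hessian of a solution along the process by $\nu^{-\alpha}$ times its gradient, with no logarithmic loss. Comparing the intensities $\nu$ and $2\nu$ then propagates Hölder continuity in $y$ over short intervals. Condition (1.2) says that these intervals have infinite total length. The occupation bound follows the perturbation method of [13], and the final iteration is related to the estimates with loss of regularity in [1]. The counterexamples combine a homogenization corrector with the Peano mechanism used in [3].

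Section 2 introduces the group, and Section 3 collects estimates on it. Section 4 contains the Hessian estimate. We prove uniqueness in Section 5 and construct the counterexamples in Section 6.

## 2. Notation and Geometric Structure

We write $z=(t,x,y)\in\mathbb R\times\mathbb R^d\times\mathbb R^m$ and $Z_t=(t,X_t,Y_t)$. The symbols $D$ and $D^2$ denote the gradient and Hessian in $x^1,\dots,x^{d_0}$. Matrices carry the Euclidean norm $|\cdot|$ and inner product $A:A'$. The generator of (1.1) is
$$\mathcal L=\partial_t+\tfrac12\,a:D^2+\langle b_0,D\rangle+\langle Bx,D_x\rangle+\langle b,D_y\rangle .$$

Fix $r\ge0$, and set $\alpha=1/(1+r)$ and $\eta=\alpha/4$. The class $C^0$ consists of the bounded continuous functions. For $r>0$, a function is in $C^r$ if its derivatives up to order $k=\lceil r\rceil-1$ are bounded, and those of order $k$ are Hölder continuous of order $r-k$. A *modulus* is a nondecreasing function $\omega(h)=h^\alpha L(h)$ with $\omega(0+)=0$, where $L\ge1$ is nonincreasing.

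**Definition 2.1.** A solution of the martingale problem from $z=(s,x,y)$ is a law on $C([s,\infty);\mathbb R^{d+m})$ under which $Z_s=z$ and $\varphi(Z_t)-\int_s^t\mathcal L\varphi(Z_u)\,du$ is a martingale for every $\varphi\in C_c^\infty$. The problem is *well posed* if there is exactly one solution from each $z$.

To construct the group, begin with variables $\xi^1,\dots,\xi^{d_0}$ of weight one. For each monomial $q$ of weight $|q|\le\max(r,2d)$ in the variables already present, including $q=1$, add a variable $[q]$ of weight $|q|+2$. This produces finitely many variables. We write $t=[1]$.

The vector fields $\partial/\partial\xi^i$ and $\sum_q q\,\partial/\partial[q]$ are homogeneous of degrees one and two. They generate a graded nilpotent Lie algebra. Let $G_0$ be the associated simply connected group, and let $E_1,\dots,E_{d_0}$ and $E_0$ be the corresponding left-invariant fields. The orbit map of the origin turns our variables into functions on $G_0$, homogeneous of degree equal to their weight. For $1\le i,j\le d_0$,
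$$E_i\xi^j=\delta_{ij},\qquad E_0\xi^j=0,\qquad E_i[q]=0,\qquad E_0[q]=q,\qquad [E_i,E_j]=0. \tag{2.1}$$

We work on $G=G_0\times\mathbb R^k$, where $k=m$ or $2m$. Its elements are written $g=(\gamma,w)$, and its identity is $0$. We give $w$ weight one and set
$$E_{d_0+j}=\partial/\partial w^j,\qquad \nabla=(E_i)_{i\ge1},\qquad \nabla^2=(E_iE_j)_{i,j\ge1},\qquad \mathcal K=E_0+\tfrac12\sum_{i\ge1}E_i^2 .$$
Let $\delta_\kappa$ be the dilations and $\bar d\ge3$ the homogeneous dimension. We fix a symmetric, subadditive homogeneous norm $\|\cdot\|$, which exists by [6]. We put $Q_\kappa(g)=\{h:\|g^{-1}h\|<\kappa\}$ and $Q_\kappa=Q_\kappa(0)$.

A continuous path $\phi$ in $\mathbb R^{d_0}$ with $\phi_0=0$ has a *development*
$$\gamma_t=\tilde\gamma_t\exp(\phi_t\cdot E),\qquad\text{where}\quad \tilde\gamma_t^{-1}\dot{\tilde\gamma}_t=\operatorname{Ad}_{\exp(\phi_t\cdot E)}E_0,\quad\tilde\gamma_0=0 .$$
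For smooth $\phi$, this means that $\gamma^{-1}\dot\gamma=E_0+\dot\phi\cdot E$. The development of a path $S=(\phi,w)$ is $g_t=(\gamma_t,w_t)$. On bounded time intervals, development is continuous in the uniform norm and bounded on bounded sets. It turns concatenation into multiplication and Brownian scaling into dilation. If $S$ is a semimartingale, then
$$dv(g_t)=E_0v\,dt+\nabla v\cdot dS+\tfrac12\nabla^2v:d\langle S\rangle .$$

Let $\mathcal R=\mathcal R_0\times\mathbb R^k$ be the closure of the set of all points of developments. It is a dilation-invariant semigroup, so its interior satisfies
$$\mathcal R\,\mathcal R^\circ\,\mathcal R\subset\mathcal R^\circ\subset\{t>0\}. \tag{2.2}$$

For $\varepsilon\le1/2$, an *$\varepsilon$-process* is the development of $S=M+\int\beta\,dt$, where $M$ is a continuous martingale with $M_0=0$ and
$$d\langle M\rangle=A_t\,dt,\qquad |A_t-I|\le\varepsilon,\qquad|\beta_t|\le1 .$$
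Its exit time from $Q_R$ is $T_R$. Conditionally on the past, this class is preserved by restarting at a stopping time and magnifying by $\delta_{1/\kappa}$, $\kappa\le1$.

## 3. Initial Estimates on the Group

Put $p=4\bar d$. We call $v$ *regular* if $v$, $\nabla v$ and $\nabla^2v$ are continuous and the distribution $E_0v$ is locally bounded.

Let $g^0$ be the development of Brownian motion, and set $\mathcal Gf(g)=\mathbb E\int_0^\infty f(gg_t^0)\,dt$. Itô's formula gives $\mathcal G\mathcal Kf=\mathcal K\mathcal Gf=-f$ for $f\in C_c^\infty$. By Hörmander's theorem [7], $\mathcal K$ and its adjoint are hypoelliptic. Hence the occupation measure of $g^0$ has a density $\Gamma$ that is smooth away from $0$, and scaling shows that $\Gamma$ is homogeneous of degree $2-\bar d$.

Convolution with a distribution that is homogeneous of degree $-\bar d$ and smooth away from $0$ is bounded on $L^s$ for $1<s<\infty$ [4, Propositions 1.8 and 1.9]. Therefore
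$$\|\nabla^2\mathcal Gf\|_{L^s}\le C_s\|f\|_{L^s}. \tag{3.1}$$
The open set $\{g\ne0:\Gamma(g)>0\}$ lies in $\mathcal R$ and carries the occupation measure. By scaling,
$$\mathbb P(g_t^0\in\mathcal R^\circ)=1\qquad\text{for every }t>0. \tag{3.2}$$

We first give an interior estimate in which $v$ itself does not appear.

**Lemma 3.1.** *There are a constant $C$ and a bounded function $\varpi$ with $\varpi(0+)=0$ for which the following holds. If $v$ is regular on $Q_2$ and $N=\|\mathcal Kv\|_{L^p(Q_2)}+\sup_{Q_2}|\nabla v|$, then*
$$\|\nabla^2v\|_{L^p(Q_1)}\le CN,\qquad \sup_{Q_\lambda}|\nabla v-\nabla v(0)|\le\varpi(\lambda)N\quad(\lambda\le1).$$

*Proof.* Take $\chi\in C_c^\infty(Q_2)$ equal to one on $Q_{3/2}$, and put $v_1=-\mathcal G(\chi\mathcal Kv)$. The kernel of $\nabla\mathcal G$ has degree $1-\bar d$, so it is locally in $L^{p'}$. By (3.1), Hölder's inequality and continuity of translation, $v_1$ satisfies both conclusions, and $|\nabla v_1|\le CN$ on $Q_2$.

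The function $v_2=v-v_1$ solves $\mathcal Kv_2=0$ on $Q_{3/2}$, so it is smooth there. Every solution $\psi$ on $Q_{3/2}$ has a representation
$$\psi(g)=\int k(g,h)\psi(h)\,dh,\qquad g\in Q_1,$$
with a fixed smooth kernel that has compact support in $h\in Q_{3/2}$. To obtain it, write $\chi'\psi=-\mathcal G\mathcal K(\chi'\psi)$ for a cutoff $\chi'$ equal to one on $Q_{5/4}$, and integrate by parts.

We apply this to $\psi=\tilde Ev_2$, where $\tilde E$ is right-invariant and so commutes with $\mathcal K$. The field $\tilde E$ is a combination, with smooth coefficients, of brackets of the $E_i$. Since $E_0v_2=-\frac12\sum E_i(E_iv_2)$, the function $\tilde Ev_2$ is a fixed differential operator applied to $\nabla v_2$. Integrating by parts again, we bound $\tilde Ev_2$ and each of its derivatives by $CN$ on $Q_1$. This proves both conclusions for $v_2$. ∎

We will apply this to $\mathbb R^2$-valued functions satisfying, for a constant $F\ge0$,
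$$|\mathcal Kv|\le2\varepsilon|\nabla^2v|+|\nabla v|+F. \tag{3.3}$$

**Lemma 3.2.** *Let $O$ be bounded and open, let $K\subset O$ be compact, and let $n\ge1$. There are $\varepsilon>0$ and $C$ with the following property. Let $v$ be regular near $\overline O$ and satisfy (3.3) on $O$. Suppose that, in every ball $Q_\kappa(g)\subset O$ with $\kappa\le1$, each entry of $\nabla v$ takes a value of size at most $\mathcal E\kappa^{-n}$. Then $\|\nabla^2v\|_{L^p(K)}\le C(\mathcal E+F)$.*

*Proof.* Taking suprema over these balls, define the finite numbers
$$S_1=\sup\kappa^n|\nabla v(g)|,\qquad S_2=\sup\kappa^{n+1-\bar d/p}\|\nabla^2v\|_{L^p(Q_{\kappa/2}(g))},$$
and put $S=\varepsilon S_2+S_1+F$. On $Q_{\kappa/2}(g)$ we have $|\nabla v|\le2^n\kappa^{-n}S_1$. Lemma 3.1 at scale $\kappa/4$ gives
$$\kappa^{n+1-\bar d/p}\|\nabla^2v\|_{L^p(Q_{\kappa/4}(g))}\le CS,\qquad \kappa^n\sup_{Q_{\lambda\kappa/4}(g)}|\nabla v-\nabla v(g)|\le C\varpi(\lambda)S .$$

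Cover $Q_{\kappa/2}(g)$ by a bounded number of balls $Q_{\kappa/8}(g')$ centered in it, and use the first inequality for $(g',\kappa/2)$. We obtain $S_2\le CS$. For small $\varepsilon$, this gives $S_2\le C(S_1+F)$.

The second inequality and the hypothesis now give $S_1\le C\lambda^{-n}\mathcal E+C\varpi(\lambda)(S_1+F)$. Choosing $\lambda$ small, we get $S_1+S_2\le C(\mathcal E+F)$. A finite covering of $K$ finishes the proof. ∎

Next we bound occupation measures from above and from below.

**Lemma 3.3.** *If $\varepsilon$ is small, every $\varepsilon$-process satisfies $\mathbb E\int_0^3|f(g_t)|\,dt\le C\|f\|_{L^{2\bar d}}$.*

*Proof.* By Girsanov's theorem and the Cauchy–Schwarz inequality, it suffices to prove the bound with the exponent $s=\bar d$ when $\beta=0$.

Let $h$ be an independent random element with a bounded density of compact support in $\{|t|<1\}$. Let $\mathfrak m$ be the occupation measure of $hg_t$ in $\Sigma=\{|t|<5\}$. It has finite mass and bounded density, so $\|\mathfrak m\|_{L^{s'}}<\infty$.

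For $f\in C_c^\infty(\Sigma)$, the function $v=\mathcal Gf$ vanishes for $t\ge5$. The function $\Gamma\mathbf 1_{\{t<10\}}$ is integrable, is bounded away from the origin, and is $O(\|g\|^{2-\bar d})$ near it. It therefore lies in $L^{s'}$, and $|v|\le C\|f\|_{L^s}$ on $\Sigma$. By Itô's formula and (3.1),
$$|\mathfrak m(f)|\le\mathbb E|v(h)|+\varepsilon\,\mathfrak m(|\nabla^2v|)\le C\bigl(1+\varepsilon\|\mathfrak m\|_{L^{s'}}\bigr)\|f\|_{L^s}.$$
For small $\varepsilon$, this bounds $\|\mathfrak m\|_{L^{s'}}$ independently of $h$. Now let $h\to0$. ∎

**Lemma 3.4.** *For each compact $K\subset\mathcal R^\circ$ there are $R,n,c>0$ such that every $\frac12$-process satisfies*
$$\mathbb E\int_0^{T_R}\mathbf 1_{Q_\kappa(g)}(g_t)\,dt\ge c\kappa^{2n},\qquad g\in K,\ \kappa\le1 .$$

*Proof.* On a bounded time interval, $S$ stays within $\lambda$ of a given smooth path from $0$ with probability bounded below. Indeed, Girsanov's theorem reduces this to the zero path and $\beta=0$. In that case, for large $C$, the process $e^{Ct}(\lambda^2-|S_t|^2)^2$ is a submartingale until $|S_t|=\lambda$.

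Continuity of development and a finite covering now give the following statement.

$(*)$ For compact $K'\subset\mathcal R$ and $\lambda>0$, there are $R'$ and $c'>0$ such that, for each $h\in K'$, every $\frac12$-process reaches $Q_\lambda(h)$ before $T_{R'}$ with probability at least $c'$.

Choose $g_*\in\mathcal R^\circ$ and $\lambda\le1$ so that $h^{-1}g_*\in\mathcal R$ whenever $\|h\|\le\lambda$. The product $g_\infty=g_*\,\delta_{1/2}(g_*)\,\delta_{1/4}(g_*)\cdots$ converges. For $g\in K$, put $h_j=g\,\delta_{2^{-j}}(g_\infty)^{-1}$. Then
$$h_j^{-1}h_{j+1}=\delta_{2^{-j}}g_*,\qquad \|g^{-1}h_j\|\le C2^{-j}.$$
Fix $j_0$ such that $h_{j_0}\in\mathcal R$ for all $g\in K$, and let $U_j$ be the closure of $Q_{\lambda2^{-j}}(h_j)$.

By $(*)$, the process reaches $U_{j_0}$ with probability bounded below. From any point of $U_j$, the target $U_{j+1}$ becomes, after translation and magnification, a ball of radius $\lambda/2$ about $h^{-1}g_*$ with $\|h\|\le\lambda$. So the process reaches $U_{j+1}$ with probability at least a fixed $c_1$, moving by at most $C2^{-j}$.

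After $\log_2(1/\kappa)+O(1)$ steps it is in $Q_{\kappa/2}(g)$, and it has not left a fixed ball. It then stays in $Q_\kappa(g)$ for a time $c\kappa^2$ with probability at least $1/2$. ∎

**Lemma 3.5.** *For each compact $K\subset\mathcal R^\circ\cap\{t<3\}$ there are $R$, $\varepsilon$ and $C$ such that*
$$\mathbb E\int_0^3(\mathbf 1_K|\nabla^2v|^2)(g_t)\,dt\le C\Bigl(\mathbb E\int_0^{3\wedge T_R}|\nabla v|^2(g_t)\,dt+F^2\Bigr)$$
*for every $\varepsilon$-process and every regular $v$ that satisfies (3.3) on $Q_R\cap\{0<t<3\}$.*

*Proof.* Choose an open set $O$ with $K\subset O\Subset\mathcal R^\circ\cap\{t<3\}$. Apply Lemma 3.4 to $\overline O$, taking $n\ge1$ and $R$ so large that $O\subset Q_R$. It verifies the hypothesis of Lemma 3.2, with $\mathcal E^2$ a constant multiple of the expectation on the right. By Lemma 3.3, the left side is at most $C\|\nabla^2v\|_{L^p(K)}^2$. ∎

## 4. An $L^{4/3}$-estimate

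In this section and in Lemmas 5.1 and 5.2, we take $b_0=0$ and assume that $|a-I|\le\varepsilon$. We also assume that $b\in C^r$ is Lipschitz in $y$ and vanishes for large $|x|$. Constants may depend on $B$ and on these bounds for $b$.

For qualitative purposes only, $a$ and $b$ are smooth, with bounded derivatives, on each of finitely many time slabs covering $\mathbb R$. No constant depends on this smoothness.

Fix $f\in C_c^\infty(\mathbb R^{1+d+m})$ with $|f|\le1$, Lipschitz constant at most one, and support in a time interval of length one. For $0\le\nu\le1$, let $u_\nu(z)$ be the expected integral of $f$ along the diffusion from $z$ with generator $\mathcal L+\frac12\nu^2\Delta_y$. Then $|u_\nu|\le1$ and
$$(\mathcal L+\tfrac12\nu^2\Delta_y)u_\nu=-f .$$
The space derivatives of $u_\nu$ are continuous, and they are bounded on bounded time intervals.

On an interval $J=[s_0,s_1]$ with $|J|\le1$, consider processes $Z^\nu=(t,X,Y^\nu)$ with
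$$dX=BX\,dt+\iota\,dM,\qquad dY^\nu=b(Z^\nu)\,dt+\nu\,dW^\nu. \tag{4.1}$$
Here $M$ is any continuous martingale with $d\langle M\rangle=A_t\,dt$ and $|A_t-I|\le\varepsilon$. The $W^\nu$ are Brownian motions orthogonal to $M$ and to each other. When convenient, we continue the processes beyond $J$ with $A=I$.

On the space of points $(t,x,y_1,y_2)$, define
$$V=u_\nu(t,x,y_1)-u_{2\nu}(t,x,y_2),\qquad \nabla_\nu=(D,\ \nu D_{y_1},\ 2\nu D_{y_2}).$$
We write $\|\cdot\|_s$ for the norm in $L^s(\Omega\times J)$ of a function evaluated along $(t,X,Y^\nu,Y^{2\nu})$. It is understood that $u_\nu$ is evaluated at $Z^\nu$ and $u_{2\nu}$ at $Z^{2\nu}$.

**Theorem 4.1.** *There is $\varepsilon=\varepsilon(d_0,d,m,r)>0$, and there are constants $C,c>0$, such that the following hold.*

*(a) For $0<\nu\le1$, we have $\|D^2u_\nu\|_2\le C\nu^{-2\alpha}(|J|+\nu^{2\alpha})^{1/2}$.*

*(b) Suppose that $|a(t,x,y)-a(t,x,y')|\le L|y-y'|^\alpha$ for $t\in J$, that $0<\nu\le1/2$, and that $L\nu^\eta\le c$. Let $\Omega_0=\{\sup_J|Y^\nu-Y^{2\nu}|\le\nu^{1-\alpha/2}\}$. Then*
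$$\nu^\alpha\|\mathbf 1_{\Omega_0}D^2V\|_{4/3}\le C|J|^{1/4}\bigl(\|\nabla_\nu V\|_2+\nu^\eta\|\nabla_\nu u_{2\nu}\|_2\bigr)+C\nu^{\alpha/2}.$$

The proof needs a lift to $G$ and a way to keep the lifted process inside $\mathcal R^\circ$. We begin with the lift. Put $\xi^{(0)}=\xi$ and, componentwise, $\xi^{(j+1)}=[\xi^{(j)}]$. Define
$$\Phi_x=e^{tB}x+\sum_{j<d}B^j\iota\,\xi^{(j)} .$$
By (2.1) and nilpotency, $E_0\Phi_x=B\Phi_x$, and $E_i\Phi_x$ is the $i$th basis vector for $1\le i\le d_0$.

**Lemma 4.2.** *For each $z=(s,x,y)$ there is a linear combination $\ell_z$ of the functions $[q]$, with coefficients in $\mathbb R^m$, such that*
$$\bigl|E_0\ell_z-b(s+t,\Phi_x,y+\ell_z)\bigr|(\gamma)\le C\|\gamma\|^r\qquad\text{for }\|\gamma\|\le1 .$$

*Proof.* If $|x|$ is large or $r=0$, take $\ell_z=0$. Otherwise, let $P$ be the Taylor polynomial of $b$ at $z$ of degree $\lceil r\rceil-1$.

Choose $\ell_z=\sum_{|q|<r}\lambda_q[q]$ so that $\sum\lambda_qq$ agrees with the formal polynomial $P(t,\Phi_x-x,\ell_z)$ in all weights below $r$. The terms of weight $j$ in the latter involve only the $\lambda_q$ with $|q|\le j-2$. The coefficients are therefore determined recursively, and they are bounded. The remaining terms and the Taylor remainder are $O(\|\gamma\|^r)$. ∎

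The set $\mathcal R$ is in general smaller than $\{t\ge0\}$, and Lemma 3.5 says nothing near its boundary. We deal with this by choosing a random scale.

Let $\gamma_{s,s'}$ be the development of the increments of $M$ over $[s,s']$. Given $\rho>0$ and $t$ with $[t-4\rho^2,t]\subset J$, put $\kappa_j=2^{-j}\rho$ and $t_j=t-\kappa_j^2$ for $j\ge-1$. Given $K_0\subset G_0$ and $\Lambda>0$, call the scale $j\ge0$ *good at $t$* if
$$\delta_{1/\kappa_j}\gamma_{t_j,t_{j+1}}\in K_0\qquad\text{and}\qquad m_j:=\kappa_j^{-1}\operatorname*{osc}_{[t_{j-1},t]}(M,W^\nu,W^{2\nu})\le\Lambda. \tag{4.2}$$

**Lemma 4.3.** *There are a compact $K_0\subset\mathcal R_0^\circ$ and a number $\Lambda$ such that, for small $\varepsilon$, the probability that none of the scales $0,\dots,k-1$ is good at $t$ is at most $C4^{-4k}$.*

*Proof.* By (3.2), we can choose $K_0$ whose interior contains the Brownian development at time $3/4$ with probability greater than $1-2^{-19}$. Rescaled increments of $M$ are within $C\varepsilon$ of a Brownian motion in mean square, uniformly in time. So for small $\varepsilon$, the first condition in (4.2) fails with probability at most $2^{-18}$, given the past at $t_j$. The probability that it fails for at least $k/2$ of the scales is at most $2^k2^{-9k}=4^{-4k}$.

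Define $o_j$ like $m_j$, but with the interval $[t_{j-1},t_j]$. Then $m_j\le o_j+m_{j+1}/2$, and hence
$$\sum_{j<k}m_j\le2\sum_{j<k}o_j+m_k .$$
The variables on the right refer to consecutive intervals and have bounded conditional exponential moments. Thus $\mathbb E\exp\sum_{j<k}m_j\le C_0^{k+1}$. The second condition therefore fails for at least $k/2$ scales with probability at most $C_0^{k+1}e^{-\Lambda k/2}$. It remains to take $\Lambda$ large. ∎

**Proof of Theorem 4.1.** Let $K_1\subset\mathcal R_0$ be the closure of the set of points reached by time $2$ by developments of paths bounded by $\Lambda$. By (2.2),
$$K=(K_1K_0K_1\cap\{t\le2\})\times\{|w|\le\Lambda+2\}$$
is a compact subset of $\mathcal R^\circ$. Take $R\ge2$ from Lemma 3.5, enlarged so that $K_1\times\{|w|\le\Lambda+2\}\subset Q_R$. Fix $\varepsilon$ small enough for Lemmas 3.3, 3.5 and 4.3, and for Lemma 3.2 with $O=Q_2$, compact set $\overline Q_1$ and $n=1$.

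*The lift.* Take a base point $(s,x,y_1,y_2)$ with $|y_1-y_2|\le\nu^{1-\alpha/2}$, and let $\ell=\ell_{(s,x,y_1)}$. Define
$$\Psi(\gamma,w_1,w_2)=\bigl(s+t,\ \Phi_x,\ y_1+\ell+\nu w_1,\ y_2+\ell+2\nu w_2\bigr),$$
and define $\beta=(\beta_1,\beta_2)$ by
$$\beta_i=(i\nu)^{-1}\bigl\{b(s+t,\Phi_x,y_i+\ell+i\nu w_i)-E_0\ell\bigr\}.$$
Lemma 4.2 and the Lipschitz bound give $|\beta(g)|\le C(\nu^{-1}\|g\|^r+\nu^{-\alpha/2})$ on $Q_1$. Put $\rho=c_0\nu^\alpha$. Since $\alpha(1+r)=1$, we may choose $c_0\le1/R$ so that
$$\kappa|\beta|\le1\quad\text{on }Q_{\kappa R},\qquad\text{for all }\kappa\le\rho. \tag{4.3}$$

Let $\bar{\mathcal L}$ be the generator of $(t,X,Y^\nu,Y^{2\nu})$ when $A=I$. For any function $U$,
$$\mathcal K(U\circ\Psi)=(\bar{\mathcal L}U)\circ\Psi-\langle\beta,D_w(U\circ\Psi)\rangle .$$
Hence $v=U\circ\Psi\circ\delta_\kappa$ satisfies, at corresponding points of $Q_R$,
$$\nabla v=\kappa\nabla_\nu U,\qquad|\nabla^2v|\ge\kappa^2|D^2U|,\qquad|\mathcal Kv|\le\kappa^2|\bar{\mathcal L}U|+|\nabla v|. \tag{4.4}$$

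If the base point is the state at time $s$, then the state at time $s+t$ is $\Psi(\gamma_{s,s+t},w_t)$, where $w_0=0$ and $dw=(dW^\nu,dW^{2\nu})+\beta\,dt$. Condition on the past at $s$ and rescale by $\kappa$. By (4.3), this lifted process agrees with an $\varepsilon$-process up to $T_R$. Omitting $y_2$ and $w_2$ gives a lift of $Z^\nu$ alone, with no restriction on the base point.

*Part (a).* Use the lift of $Z^\nu$ with $\kappa=\rho$ and $U=u_\nu$. By (4.4), the function $v$ satisfies (3.3) on $Q_2$ with $F=1$, and $|v|\le1$. The mean value theorem along $E_i$ verifies the hypothesis of Lemma 3.2 with $n=1$. Thus $\|\nabla^2v\|_{L^p(\overline Q_1)}\le C$.

Run the rescaled process until $1\wedge T_1$, and then restart the lift. By Lemma 3.3, each such step contributes at most $C\rho^{-2}$ to the conditional expectation of $\int|D^2u_\nu|^2dt$. Each step lasts at most $\rho^2$ and has conditional mean duration at least $c\rho^2$. The expected number of steps needed to cover $J$ is therefore at most $C(1+|J|\rho^{-2})$. This proves (a).

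*Part (b).* Take $U=(V,\nu^\eta u_{2\nu})$. With subscripts indicating evaluation at $y_1$ or $y_2$,
$$\bar{\mathcal L}V=\tfrac12(I-a_1):D^2V+\tfrac12(a_2-a_1):D^2u_{2\nu}-f_1+f_2 .$$
On $\Psi(Q_{\kappa R})$ we have $|y_1-y_2|\le C\nu^{1/2}$. For times in $J$, it follows that $|a_2-a_1|\le CL\nu^{2\eta}\le\varepsilon\nu^\eta$ if $c$ is small. Hence $|\bar{\mathcal L}U|\le2\varepsilon|D^2U|+3$, and $v$ satisfies (3.3) there with $F=3\kappa^2$.

Let $J'=[s_0+4\rho^2,s_1-4\rho^2]$, and let $\mathcal A_k$ be the set of points of $\Omega_0\times J'$ at which the scale $k$ is good. Put $\kappa=\kappa_k$.

Suppose that $k$ is good at $t$, and that $t-s\in[\kappa^2,2\kappa^2]$. By (4.2) and (4.3), the rescaled lift based at $s$ stays in $K_1\times\{|w|\le\Lambda+2\}$ until the time corresponding to $t$. At that time it lies in $K$, because
$$\gamma_{s,t}=\gamma_{s,t_k}\,\gamma_{t_k,t_{k+1}}\,\gamma_{t_{k+1},t}.$$
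We apply Lemma 3.5 conditionally at $s$, on the event that the base point is admissible. For $[s,s+3\kappa^2]\subset J$, it gives
$$\mathbb E\int_{s+\kappa^2}^{s+2\kappa^2}\mathbf 1_{\mathcal A_k}|D^2V|^2\,dt\le C\kappa^{-2}\,\mathbb E\int_s^{s+3\kappa^2}|\nabla_\nu U|^2\,dt+C\kappa^2 .$$
Summing over a grid of mesh $\kappa^2$, we get
$$\|\mathbf 1_{\mathcal A_k}D^2V\|_2\le C\bigl(2^k\rho^{-1}\|\nabla_\nu U\|_2+1\bigr).$$

Now split $\Omega_0\times J'$ according to the first good scale. Hölder's inequality and Lemma 4.3 give
$$\|\mathbf 1_{\Omega_0\times J'}D^2V\|_{4/3}\le C\sum_{k\ge0}|J|^{1/4}4^{-k}\bigl(2^k\rho^{-1}\|\nabla_\nu U\|_2+1\bigr).$$
The rest of $J$ is covered by two intervals of length at most $4\rho^2$. By (a) and Hölder's inequality, they contribute at most $C\rho^{-1/2}$. Multiplying by $\nu^\alpha$ proves (b). ∎

## 5. Uniqueness for the Martingale Problem

From now on, positive noise intensities belong to $\{1,\frac12,\frac14,\dots\}$. For $0<\tau\le1$, define
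$$H_\tau(t)=\sup_{\nu,x,y,y'}\frac{|u_\nu(t,x,y)-u_0(t,x,y')|}{(\nu+\tau^{-1/2}|y-y'|)^\eta},\qquad H_\tau(J)=\sup_{t\in J}H_\tau(t).$$
These quantities are finite for bounded $J$, because $u_\nu$ is bounded and the coefficients are Lipschitz in space. They are nondecreasing in $\tau$.

The first lemma tests $u_0$ against a process that solves the equation only approximately.

**Lemma 5.1.** *There are $\theta_1\in(0,1]$ and $C$ for which the following holds. Let $0<\theta\le\theta_1$, $|J|\le\tau\le1$ and $L=\theta\tau^{-(1+\alpha)/2}$. Suppose that*
$$|a(t,x,y)-a(t,x,y')|\le L|y-y'|^\alpha,\qquad t\in J. \tag{5.1}$$
*Fix an intensity $\mu$, and put $h=\mu\sqrt\tau$. Let $Z=(t,X,Y)$ start at $(s_0,x,y')$, with $X$ as in (4.1), $Y$ absolutely continuous, and*
$$|A_t-a(Z_t)|\le Lh^\alpha,\qquad|\dot Y_t-b(Z_t)|\le h .$$
*If $|y-y'|\le h$, then*
$$\Bigl|u_\mu(s_0,x,y)-\mathbb E\Bigl[u_0(Z_{s_1})+\int_Jf(Z_t)\,dt\Bigr]\Bigr|\le C\mu^\eta\bigl\{H_\tau(s_1)+\theta H_\tau(J)+\tau^{-5}\bigr\}.$$

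*Proof.* For each $\nu\ge\mu$, solve (4.1) with $Y^\nu_{s_0}=y$, using new independent Brownian motions started at time $s_0$. Put
$$\zeta_\nu=1+\tau^{-1/2}\sup_J\bigl(|W^\nu|+|W^{2\nu}|\bigr).$$
Each moment of $\zeta_\nu$ is bounded uniformly. Gronwall's lemma gives $|Y^\nu-Y|\le C\nu\sqrt\tau\,\zeta_\nu$, and the same bound holds for $Y^{2\nu}$ when $\nu\le1/2$. So the drift of $u_\nu(Z^\nu)+\int f(Z^\nu)\,dt$ is at most $C\theta\tau^{-1/2}\nu^\alpha\zeta_\nu|D^2u_\nu|$. Define
$$e_\nu=\theta\tau^{-1/4}\nu^\alpha\|D^2u_\nu\|_{4/3}.$$
By Hölder's inequality, the expected integral of this drift is at most $Ce_\nu$. This remains true after multiplication by a random variable with bounded moments.

Write $H=H_\tau(J)$. We claim that
$$e_\nu\le C\nu^\eta(\theta H+\tau^{-5}),\qquad\nu\ge\mu. \tag{5.2}$$
Let $c<1$ be as in Theorem 4.1. If $\nu^\eta>c\tau$, part (a) of that theorem gives $e_\nu\le C\nu^{-\alpha}\le C\nu^\eta\tau^{-5}$.

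Suppose instead that $\nu^\eta\le c\tau$, so that part (b) applies. Along the process, $|V|\le CH\nu^\eta\zeta_\nu$. Itô's formula for $V^2$ and for $u_{2\nu}^2$ gives
$$\|\nabla_\nu V\|_2\le C(H\nu^\eta+e_\nu+e_{2\nu}+\nu),\qquad\|\nabla_\nu u_{2\nu}\|_2\le C(1+e_{2\nu}).$$
Moreover, $\mathbb P(\Omega_0^c)\le\mathbb P(C\zeta_\nu>\nu^{-\alpha/2})\le C\nu^{8\alpha}$. By part (a) and Hölder's inequality, $\|\mathbf 1_{\Omega_0^c}D^2V\|_{4/3}\le C$. Since $D^2u_\nu=D^2u_{2\nu}+D^2V$, part (b) yields
$$e_\nu\le2^{-\alpha}e_{2\nu}+C\theta\bigl(H\nu^\eta+e_\nu+e_{2\nu}+\tau^{-1/4}\nu^\eta\bigr).$$
For small $\theta_1$, this implies
$$e_\nu\le2^{-\alpha/2}e_{2\nu}+C\nu^\eta(\theta H+\tau^{-5}).$$
As $\eta<\alpha/2$, induction proves (5.2).

Finally, Itô's formula shows that $u_\mu(s_0,x,y)$ is within $Ce_\mu$ of $\mathbb E[u_\mu(Z^\mu_{s_1})+\int_Jf(Z^\mu)\,dt]$. Replacing $u_\mu$ by $u_0$ and $Z^\mu$ by $Z$ costs at most $C\mu^\eta H_\tau(s_1)+C\mu$. ∎

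**Lemma 5.2.** *We can fix $\theta\in(0,\theta_1]$ and $C_1\ge1$ so that, whenever $|J|\le\tau\le1$ and (5.1) holds,*
$$H_\tau(J)\le C_1\{H_\tau(s_1)+\tau^{-5}\}.$$

*Proof.* Let $N$ be the expression in braces in Lemma 5.1. Apply that lemma on $[s,s_1]\subset J$ to the diffusion with generator $\mathcal L$. It gives
$$|u_\mu(s,x,y)-u_0(s,x,y')|\le C\mu^\eta N\qquad\text{if }|y-y'|\le\mu\sqrt\tau .$$
If $\mu\sqrt\tau<|y-y'|\le\sqrt\tau$, choose $\nu$ with $\nu/2<\tau^{-1/2}|y-y'|\le\nu$. Then pass from $u_\mu(y)$ to $u_0(y')$ through $u_0(y)$ and $u_\nu(y)$. For larger distances, use $|u_\mu|,|u_0|\le1$. We conclude that $H_\tau(J)\le CN$. For small $\theta$, the term $\theta H_\tau(J)$ can be absorbed. ∎

We now remove the smoothness of the coefficients. This is where (1.2) enters.

**Lemma 5.3.** *Let $b_0=0$, and let $b\in C^r$ have compact support and be Lipschitz in $y$. Let $a$ be uniformly continuous, with*
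$$|a-I|\le\varepsilon,\qquad|a(t,x,y)-a(t,x,y')|\le\omega(|y-y'|),$$
*where $\omega$ is a modulus satisfying (1.2). Then the martingale problem is well posed.*

*Proof.* Solutions exist because the coefficients are continuous and have linear growth. Fix $z=(s,x,y)$ and a function $f$ as in Section 4, supported in $\{t<T\}$ with $T>s$. It suffices to show that $\mathbb E\int_s^Tf(Z_t)\,dt$ is the same for all solutions from $z$. This determines the one-dimensional marginals from every starting point, and hence the law [13, Section 6.2].

Mollify $a$ in $y$ at scale $\delta$, and in $(t,x)$ at a sufficiently small scale. The resulting function $a^\delta$ satisfies
$$|a^\delta-a|\le2\omega(\delta),\qquad|a^\delta(t,x,y)-a^\delta(t,x,y')|\le C_2L(\delta)|y-y'|^\alpha, \tag{5.3}$$
with a fixed $C_2\ge2$. For $|y-y'|\ge\delta$, the second bound follows from the monotonicity of $L$. For smaller distances, it follows from $|D_ya^\delta|\le C\omega(\delta)/\delta$.

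Define $\tau(k)$ by $\theta\,\tau(k)^{-(1+\alpha)/2}=C_2L(e^{-k})$. This function is nonincreasing, and its integral diverges by (1.2). Fix an integer $n_0$ with $e^{\eta n_0/2}\ge4C_1$.

Given a large $N$, let $k_0<k_1<\cdots$ list the multiples $k\ge N$ of $n_0$ for which $\tau(k)\ge k^{-2}$. Put $\tau_i=\tau(k_i)$ and $\delta_i=e^{-k_i}$. The discarded terms are summable, so $\sum\tau_i=\infty$. Finitely many of the intervals
$$J_i=[T_{i+1},T_i],\qquad T_0=T,\quad T_{i+1}=\max(s,T_i-\tau_i),$$
therefore cover $[s,T]$.

Let $a^*=a^{\delta_i}$ on $J_i$, and continue the first and last pieces to the remaining times. Let $b^*$ be a mollification of $b$ with $|b^*-b|\le\delta_i$ for all the indices used. Define $u_\nu$ and $H$ from $a^*$ and $b^*$. The constants of Section 4 do not depend on $N$.

We have $H_{\tau_0}(T)=0$, and the $\tau_i$ are nonincreasing. Lemma 5.2 and induction give
$$H_{\tau_i}(J_i)\le(2C_1)^{i+1}\tau_i^{-5}.$$

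Now take any solution for the original coefficients. On $J_i$, choose the intensity $\mu$ with $\delta_i\le\mu\sqrt{\tau_i}<2\delta_i$. By (5.3), Lemma 5.1 applies conditionally at $T_{i+1}$, with $y=y'$. Replacing $u_\mu$ by $u_0$ at that time costs at most $\mu^\eta H_{\tau_i}(J_i)$. Summing over $i$, we find
$$\Bigl|u_0(z)-\mathbb E\int_s^Tf(Z_t)\,dt\Bigr|\le C\sum_i(2C_1)^i\delta_i^\eta\tau_i^{-6}\le C\sum_i(2C_1)^ik_i^{12}e^{-\eta k_i}\le Ce^{-\eta N/2}.$$
The number $u_0(z)$ depends on $N$ but not on the solution. Letting $N\to\infty$ completes the proof. ∎

Localization gives the main result.

**Theorem 5.4.** *Let $B$ be nilpotent and $r\ge0$. Let $a$ be continuous and positive definite at each point, and let $b_0$ be measurable. Let $b$ be locally of class $C^r$ and locally Lipschitz in $y$. Suppose that*
$$|a|+|b_0|^2+|b|^2\le C(1+|x|^2+|y|^2).$$
*Suppose also that each compact set admits a modulus $\omega$ satisfying (1.2), with $\alpha=1/(1+r)$, such that*
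$$|a(t,x,y)-a(t,x,y')|\le\omega(|y-y'|)$$
*on that set. Then the martingale problem for (1.1) is well posed.*

*Proof.* We use the localization theorem [2, Theorem 5.9]. It states that a problem with coefficients of linear growth is well posed if, near each point, its coefficients agree with the locally bounded coefficients of a well-posed problem.

Fix a point $z_0$. After a linear change of $x^1,\dots,x^{d_0}$, we have $a(z_0)=I$, and $B$ is still nilpotent. Take a smooth cutoff $\chi$ equal to one near $z_0$, with small support. Then $I+\chi(a-I)$ and $\chi b$ satisfy the hypotheses of Lemma 5.3, with a constant multiple of $\omega$. By Girsanov's theorem, adding the bounded drift $\iota\chi b_0$ preserves well-posedness. ∎

## 6. Failure of Uniqueness

In this section $d=d_0=m=1$, $B=0$ and $b_0=0$. A small oscillation of $a$, in resonance with an oscillation of $b$, gives $Y$ a net drift. We use this to carry the sign of $Y$ from each scale to the next.

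Put $h_k=2^{-k}$. Let $\varepsilon_k$, $\tau_k$ and $N_k$ be positive numbers, defined for large $k$, such that
$$\varepsilon_k\to0,\qquad\sum\tau_k<\infty,\qquad S_k^2/\log k\to\infty,\quad\text{where }S_k=\varepsilon_kN_k\sqrt{\tau_k}. \tag{6.1}$$
We start the sequences late enough that $\varepsilon_k\le1/2$. Let $t_k=\sum_{i\ge k}\tau_i$. Fix a nonzero $\chi\in C_c^\infty((0,1);[0,1])$, and put $\chi_k(t)=\chi((t-t_{k+1})/\tau_k)$. Define $\beta_k$ by
$$\beta_k\varepsilon_k\int\chi_k^2\,dt=6h_k .$$
Finally, fix a smooth odd function $\psi$ with $|\psi|\le1$ and $\psi=1$ on $[1,\infty)$. Set
$$b(t,x)=\sum_k\beta_k\chi_k(t)\sin(N_kx),\qquad a(t,x,y)=1-\sum_k\varepsilon_k\chi_k(t)\sin(N_kx)\,\psi(y/h_k). \tag{6.2}$$
The function $a$ is continuous and takes values in $[1/2,3/2]$.

**Lemma 6.1.** *If (6.1) holds and $\beta_k\to0$, then the martingale problem for (6.2) has at least two solutions from the origin.*

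*Proof.* Let $a^+$ be obtained from $a$ by replacing $\psi$ with $1$. Take a weak solution of $dX=\sqrt{a^+}\,dW$ with $X_0=0$, and put $Y_t=\int_0^tb(s,X_s)\,ds$.

Work on $[t_{k+1},t_k]$, omit the index $k$, and let all integrals start at $t_{k+1}$. Using $1=a^++\varepsilon\chi\sin NX$ twice, we obtain
$$Y_t-Y_{t_{k+1}}=\frac{\beta\varepsilon}2\int^t\chi^2\,ds+\beta\int^ta^+\Bigl(\chi\sin NX-\frac\varepsilon2\chi^2\cos2NX\Bigr)ds+O(\varepsilon h).$$

Apply Itô's formula to $N^{-2}\chi\sin NX$ and to $N^{-2}\chi^2\cos2NX$. The second term on the right becomes $O(\beta N^{-2})=O(h\varepsilon/S^2)$, plus a martingale with quadratic variation at most
$$C\beta^2\tau N^{-2}\le Ch^2/S^2 .$$
By (6.1), the exponential martingale inequality and the Borel–Cantelli lemma, these errors are almost surely $o(h_k)$, uniformly on the interval.

The increment of $Y$ over the $k$th interval is thus $(3+o(1))h_k$. Summing over the earlier intervals gives $Y_{t_{k+1}}=(3+o(1))h_k$. Hence, almost surely, $Y\ge h_k$ on $[t_{k+1},t_k]$ for all large $k$.

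It follows that $a(t,X_t,Y_t)=a^+(t,X_t)$ up to a strictly positive stopping time. After that time the coefficients are smooth with bounded derivatives, and we continue $(X,Y)$ as a solution for (6.2). Under the resulting law, $Y_t>0$ for all small $t>0$.

The equation is invariant under $(x,y)\mapsto(-x,-y)$. The reflected law is therefore a second solution, and under it $Y_t<0$ for all small $t>0$. ∎

**Theorem 6.2.** *Let $r\ge0$, and let $\omega(h)=h^\alpha L(h)$ be a modulus with*
$$\int_0^{1/3}\frac{(\log\log(1/h))^{r/(2+r)}}{h\,L(h)^{2/(1+\alpha)}}\,dh<\infty. \tag{6.3}$$
*There are $b=b(t,x)\in C^r$ and a continuous function $a$ with values in $[1/2,3/2]$ such that*
$$|a(t,x,y)-a(t,x,y')|\le C\omega(|y-y'|)$$
*and uniqueness in law fails.*

*Proof.* Put $L_k=\min(L(h_k),k^2)$. By (6.3), we can choose $c_k\to0$ so slowly that
$$\tau_k=c_k^{-2}(\log k)^{r/(2+r)}L_k^{-2/(1+\alpha)}$$
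is summable. Put $\varepsilon_k=h_k^\alpha L_k$, and define $N_k$ by $S_k^2=c_k^{-1}\log k$. Then (6.1) holds. Since $2/(1+\alpha)=2(1+r)/(2+r)$,
$$\beta_kN_k^r\le\frac{Ch_kS_k^r}{\varepsilon_k^{1+r}\tau_k^{1+r/2}}=Cc_k^{2+r/2}\longrightarrow0 .$$

For large $k$ we have $\tau_k^{-1}\le k^4\le N_k$. The $k$th term of $b$ therefore has $C^r$ norm at most $C\beta_kN_k^r$. The terms have disjoint supports, so $b\in C^r$.

On the $k$th time interval, the modulus of $a$ in $y$ is at most $C\omega(h_k)\min(1,h/h_k)$. This is at most $C\omega(h)$, because $\omega$ is nondecreasing and $\omega(h)/h$ is nonincreasing. Now apply Lemma 6.1. ∎

Say that a modulus $\omega$ *guarantees uniqueness* if Theorem 5.4 remains true when its moduli are replaced by constant multiples of $\omega$. Theorems 5.4 and 6.2 combine as follows.

**Corollary 6.3.** *Let $r\ge0$ and $\beta\ge0$. A modulus equal to $h^{1/(1+r)}|\log h|^\beta$ near zero guarantees uniqueness if and only if*
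$$\beta\le\frac{2+r}{2+2r}.$$
*When $r=0$, an arbitrary modulus $\omega$ guarantees uniqueness if and only if $\int_0^1dh/\omega(h)=\infty$.*

**Remark 6.4.** If $b$ is $C^\infty$, then any positive Hölder exponent in $y$ suffices by Theorem 5.4. Continuity alone does not. Indeed, take $\varepsilon_k=k^{-1}$, $\tau_k=k^{-2}$ and $N_k=k^3$ in Lemma 6.1. Then $\beta_k=O(k^32^{-k})$, so all derivatives of $b$ are bounded. In particular, the rank condition in [2, Theorem 5.14] cannot be removed without a further hypothesis.

**Remark 6.5.** For $r>0$, we leave open the moduli that satisfy neither (1.2) nor (6.3). The iterated logarithm comes from requiring summable failure probabilities in Lemma 6.1. We do not know whether it belongs in the exact criterion.
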